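\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\RD}{\mathit{RD}}
\newcommand{\pat}{\mathit{pat}}
\newcommand{\arr}{\mathit{arr}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Cyclic Routing of Two UAVs in the Plane\\ is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle
\thispagestyle{plain}

\begin{abstract}
In the \emph{\textbf{Cyclic-Routing UAV Problem}}, a fleet of UAVs must
keep visiting a finite set of targets, never leaving a target alone for
longer than its relative deadline. With integer flight times the problem
is $\mathrm{PSPACE}$-complete, and every solvable instance has a cyclic
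solution.

We consider rational deadlines, targets at rational points of the plane,
and true Euclidean distances. For one UAV both facts remain valid. For
two UAVs, we show that it is undecidable whether a cyclic solution
exists, even for solvable instances with a fixed number of targets. It is
also undecidable whether two UAVs can meet all future deadlines from a
given situation. If distances are rounded up to integers, the same
construction gives $\mathrm{PSPACE}$-completeness for two UAVs and a fixed
number of targets.
\end{abstract}

\section{Introduction}

Persistent surveillance requires that each of several sites be inspected
again and again, with a prescribed bound on the time between inspections.
The \emph{Cyclic-Routing UAV Problem} (\textsc{cr-uav})~\cite{Drucker}
asks whether a given number of vehicles can do this. Closely related
problems are studied in security games~\cite{Basilico} and, as min-max
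weighted latency patrolling, in robotics~\cite{Alamdari,Afshani20}.

Ho and Ouaknine~\cite{HO} proved that \textsc{cr-uav} is
$\mathrm{PSPACE}$-complete, already for one UAV. Their upper bound assumes
that flight times and deadlines are integers. Time can then be made
discrete~\cite{HMP}, so there are finitely many configurations and every
solvable instance has a \emph{cyclic} solution, in which each UAV flies a
closed route forever. Cyclic solutions are what planning tools search
for~\cite{Drucker,Basilico}.

Targets, however, are usually points on a map. Ho and Ouaknine asked how
their result relates to the planar case with discretised distances, for
which $\mathrm{NP}$-completeness had been claimed~\cite{Fargeas}. If the
distances are not discretised, they are square roots and the finite-state
argument is lost altogether. Whether optimal multi-robot patrols can be
taken cyclic is also a central concern of Afshani et al.~\cite{Afshani22}.

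For one UAV, the planar problem is $\mathrm{PSPACE}$-complete
(Proposition~\ref{prop:one}). This follows quickly from the recent theorem
of Fotakis et al.~\cite{Fotakis} on pinwheel scheduling. Our main result
is that a second UAV makes the problem \emph{undecidable}
(Theorem~\ref{thm:main}): no algorithm can tell whether a cyclic solution
exists, or whether the deadlines can be met forever from a given
situation. The input consists of rational numbers only, and the number of
targets is a constant. In particular, some instances have solutions but no
cyclic ones. Within the integer model of~\cite{HO}, the same construction
gives $\mathrm{PSPACE}$-completeness for two UAVs and a constant number of
targets (Theorem~\ref{thm:discrete}). The reduction in~\cite{HO} needs an
unbounded number of targets, and pinwheel scheduling is fixed-parameter
tractable in the number of tasks~\cite{KL}. One variant is not settled
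here: that in which the distances are exact, the starting situation is
free, and non-cyclic solutions are accepted.

The closest earlier undecidability result is Miller's~\cite{Miller}, who
showed that timed automata with irrational constants can store counters in
an irrational rotation. We borrow this idea, but his simulation is not
available to us. A routing instance has no control states, its deadlines
are rational upper bounds, and irrational numbers enter only as lengths,
which always count \emph{against} a deadline. As a result our rotations
can only turn forwards. We use them as one-way reading heads on the
Fibonacci word, and recover counters from the times at which two heads
first disagree. Passing information from one lap to the next through
deadlines is inspired by the consistency gadgets of~\cite{HO}. Enforcing
an equality by two opposite inequalities is a standard device for weighted
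automata~\cite{ABK}.

\section{Preliminaries}

\subsection{Scenario}

An \emph{\textbf{instance}} $G$ consists of a finite set
$V\subset\Q^2$ of targets and a positive rational \emph{\textbf{relative
deadline}} $\RD(v)$ for each $v\in V$. A \emph{\textbf{flight}} is a
$1$-Lipschitz map from time to $\R^2$. It \emph{visits} $v$ whenever it is
at $v$; waiting is allowed. A \emph{\textbf{solution}} with $k$ UAVs
consists of $k$ flights on $[0,\infty)$ such that every closed interval of
length $\RD(v)$ contains a visit to $v$, for each $v\in V$. It is
\emph{\textbf{cyclic}} if the flights are periodic with a common period.
A \emph{two-sided} solution is defined in the same way on all of $\R$.
Cyclic solutions extend to two-sided ones.

\begin{definition}[The \textsc{planar cr-uav} Problem]
Given $G$ and $k$, does $G$ have a cyclic solution with $k$ UAVs?
\end{definition}

\begin{definition}[The \textsc{continuation} Problem]
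Given $G$, starting points in $\Q^2$ for $k$ UAVs, and a rational
\emph{first deadline} $r(v)$ for each target, is there a solution, cyclic
or not, that starts from these points and visits each $v$ by time $r(v)$?
\end{definition}

In the \emph{\textbf{discretised}} problem, coordinates and deadlines are
integers, UAVs start at targets and fly from target to target, and the
flight time between two targets is their distance rounded up. These flight
times form an integer metric. By~\cite[Sect.~2]{HO}, the discretised
problem is in $\mathrm{PSPACE}$ and its solvable instances have cyclic
solutions. Numbers are written in binary throughout.

\subsection{A Single UAV}

An instance of \emph{pinwheel scheduling} is a list of positive integers
$d_1,\dots,d_n$. It asks for an infinite sequence in which each $i$ occurs
among any $d_i$ consecutive terms. This problem is
$\mathrm{PSPACE}$-complete~\cite[Theorem~1.1]{Fotakis}.

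\begin{proposition}\label{prop:one}
With one UAV, every solvable instance has a cyclic solution, and
\textsc{planar cr-uav} is $\mathrm{PSPACE}$-complete. So is the
discretised problem.
\end{proposition}
\begin{proof}
A single UAV may be assumed to fly straight from target to target without
waiting. Its configuration is the current target together with, for each
$v$, the number of times each edge was flown since the last visit to $v$.
There are finitely many configurations that respect the deadlines, each of
polynomial size. Checking one means comparing sums of square roots with
rationals, which is in $\mathrm{PSPACE}$~\cite{Canny}. A solution exists
iff the configuration graph has a reachable cycle. This gives the first
claim and the upper bound.

For hardness, put a depot with deadline $2$ at the origin, and targets
with deadlines $2d_1,\dots,2d_n$ at distinct rational points of the unit
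circle. After time $2$, each visit to the circle is the midpoint of a
round trip of length $2$ from the depot. Hence solutions correspond to
pinwheel schedules. After clearing denominators, the distances to the
depot are integers, so rounding does not affect the argument.
\end{proof}

\subsection{Safe Words}

A \emph{\textbf{weight system}} consists of an alphabet
$\Sigma=\{1,\dots,m\}$, $m\geq2$, and \emph{weights}
$\Delta_0,\dots,\Delta_{R-1}\colon\Sigma\to[-1,1]$, $R\geq3$. Weights
extend additively to finite words. A word $(a_t)_{t\in\Z}$ is
\emph{\textbf{safe}} if each finite factor has weight at least $-1$ under
every $\Delta_i$. The reversal of a safe word is safe.

Safety is an energy condition with a saturating upper
bound~\cite{Bouyer}. A word is safe iff there are \emph{energies}
$y_i(t)\in[0,1]$ with
\begin{equation}\label{eq:energy}
y_i(t+1)\leq y_i(t)+\Delta_i(a_t)\qquad\text{for all $i$ and $t$.}
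\end{equation}
Indeed, summing~\eqref{eq:energy} gives safety. Conversely, a safe word
has the \emph{canonical} energies
$y_i(t)=1+\inf_{s\leq t}\Delta_i(a_s\cdots a_{t-1})$, where $s=t$ gives the
empty factor. They depend only on the letters before position $t$, and
they are periodic if the word is.

\section{From Safe Words to Flights}\label{sec:flights}

Fix a weight system and let
\[
T=2R,\qquad K=100m^3,\qquad B=K^{T+1},\qquad E=B+T+1,\qquad \eta=E+2\,.
\]
These numbers depend only on $m$ and $R$. The system is
\emph{\textbf{admissible}} if each value $\Delta_i(a)$ is either rational
or of the form $r-q\sqrt5$ with $r,q\in\Q$ and $q\geq100\eta$. In this
section we turn an admissible system into an instance $G$ for two UAVs.

The idea is as follows. One UAV, the \emph{timekeeper}, shuttles along a
segment with exact period $L$. The other, the \emph{worker}, flies laps of
a triangle whose perimeter is slightly less than $L$. A shared target
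prevents the worker from running ahead, so it has to spend its spare time
somewhere. It does so by waiting at \emph{relays} and by making detours to
\emph{items}. The relays act as a delay line: time saved in one lap
becomes available exactly $T$ laps later. The lengths of the detours force
each group of $T$ laps to spell out one letter and to apply its weights.

\subsection{The Construction}

\subsubsection{Items}
Each item $v$ has a \emph{cost} $c(v)$ and a \emph{patience} $\pat(v)$.
There are $T$ \emph{classes} and $T$ \emph{links}, both numbered
$0,\dots,T-1$ and indexed modulo $T$. Link $j$ joins classes $j$ and
$j+1$. For $0\leq j<T$ let $M_j=K^{j+1}$.
\begin{itemize}
\item Link $j$ has a \emph{token} $(j,a)$ for each $a\in\Sigma$, with
patience $T+2$ and cost
\[
c(j,a)=\begin{cases}
M_j+3ma-\Delta_{j/2}(a)&\text{if $j$ is even,}\\
M_j-3ma&\text{if $j$ is odd.}
\end{cases}
\]
\item Class $j$ has a \emph{tag}, with patience $T$ and cost $B-n_j$, where
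\[
n_j=\begin{cases}
M_{j-1}+M_j&\text{if $j$ is even,}\\
(m-1)(M_{j-1}+M_j)+m&\text{if $j$ is odd.}
\end{cases}
\]
\end{itemize}
Note that $|c(j,a)-M_j|\leq4m^2$ and that all costs lie in $(0,B)$. We
write $c(S)$ for the total cost of a set $S$ of items.

\subsubsection{Detours}
Each cost is realised as the extra length of a detour.

\begin{lemma}\label{lem:detour}
For an item of cost $c$ we can compute rationals $x_1,x_2\geq10\eta$ and
$h>0$ such that
$\sqrt{x_1^2+h^2}+\sqrt{x_2^2+h^2}=x_1+x_2+c$.
If $c$ is rational, then so are both square roots.
\end{lemma}
\begin{proof}
If $c$ is rational, take $h=10\eta$ and $x_1=x_2=h^2/c-c/4$. Both roots
equal $h^2/c+c/4$, and $x_1\geq10\eta$ as $c<\eta$.

Otherwise $c=r+q\sqrt5$ with $q\geq100\eta$. The circle $x^2+h^2=5q^2$
contains $(q,2q)$, so its rational points are dense. Choose one,
$(x_1,h)$, with $h>0$ and $c/4<q\sqrt5-x_1<c/2$. Then $x_1\geq200\eta$ and
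$h^2=(q\sqrt5-x_1)(q\sqrt5+x_1)\geq50\eta c$. The number
$t=r+x_1=c-(q\sqrt5-x_1)$ is rational and lies in $(0,c)$. Put
$x_2=(h^2/t-t)/2\geq10\eta$. The two roots are $q\sqrt5$ and $x_2+t$, and
their sum is $x_1+x_2+c$.
\end{proof}

\subsubsection{Layout}
Let $u\geq100\eta$ be an integer, to be fixed shortly. The
\emph{corners} are
\[
o=(0,0),\qquad v_1=(24u,0),\qquad v_2=(24u,7u)\,.
\]
Their triangle has perimeter $P=56u$. Let $L=P+E$, and add the targets
$e_1=(-L/4,0)$ and $e_2=(-L/2,0)$ (see Figure~\ref{fig:layout}).

Starting at the relay $w_0=(8u,0)$, give each item in turn a stretch of
the $x$-axis of length $x_1+x_2$, as in Lemma~\ref{lem:detour}. Place the
item at offset $(x_1,-h)$ from the left end of its stretch. The common
endpoints of consecutive stretches are targets called \emph{anchors}, and
the last endpoint is the relay $w_1$. Further relays $w_2,\dots,w_T$
follow on the axis at spacing $10\eta$. Choose $u$ so large that $w_T$ has
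$x$-coordinate at most $16u$. Relays, anchors and items are the
\emph{side targets}. Their $x$-coordinates differ pairwise by at least
$10\eta$. The relative deadlines are as follows.
\[
\begin{array}{c|cccccc}
\text{target}&\ e_1\ &\ e_2\ &o&\ v_1,v_2,\text{ anchors}\ &\ \text{relays}\ &\text{item }v\\\hline
\RD&L/2&L&\ (L+1)/2\ &L+\eta&L-1&\ \pat(v)L+\eta
\end{array}
\]
This completes $G$. All coordinates and deadlines are rational, and the
number of targets depends only on $m$ and $R$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.95cm,semithick]
\draw (-5.2,0)--(0,0)--(6,0)--(6,1.75)--(0,0);
\draw[dashed] (1.6,0)--(1.9,-0.5)--(2.2,0)--(2.5,-0.4)--(2.8,0)--(3.1,-0.55)--(3.4,0);
\foreach \x/\y in {-5.2/0,-2.6/0,0/0,6/0,6/1.75,1.6/0,3.4/0,3.9/0,4.4/0,4.9/0}
  \fill (\x,\y) circle (2pt);
\foreach \x/\y in {2.2/0,2.8/0} \fill (\x,\y) circle (1.1pt);
\foreach \x/\y in {1.9/-0.5,2.5/-0.4,3.1/-0.55} \draw[fill=white] (\x,\y) circle (2pt);
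\node[below] at (-5.2,-0.05) {$e_2$};
\node[below] at (-2.6,-0.05) {$e_1$};
\node[below] at (0,-0.05) {$o$};
\node[below] at (6,-0.05) {$v_1$};
\node[right] at (6,1.75) {$v_2$};
\node[below] at (1.35,-0.05) {$w_0$};
\node[above] at (3.4,0.05) {$w_1$};
\node[above] at (4.15,0.05) {$\cdots$};
\node[above] at (4.9,0.05) {$w_T$};
\node[below] at (2.5,-0.6) {\small items};
\node[above] at (-2.6,0.2) {\small timekeeper};
\node[above] at (2.4,0.95) {\small worker};
\end{tikzpicture}
\caption{The instance $G$ (not to scale)}
\label{fig:layout}
\end{figure}

\begin{proposition}\label{prop:iff}
Every safe word has an \emph{intended} two-sided solution to $G$ with two
UAVs, in which letter $a_t$ occupies the worker's laps
$tT,\dots,tT+T-1$. Moreover:
\begin{enumerate}[(i)]
\item $G$ has a cyclic solution with two UAVs iff there is a periodic safe
word.
\item If a two-sided solution coincides with the intended one for $(a_t)$
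until the start of lap $0$, then some safe word agrees with $(a_t)$ at all
negative positions.
\end{enumerate}
\end{proposition}

\subsection{The Proof of Proposition~\ref{prop:iff}}

We pass between words and flights through the following notion. A
\emph{\textbf{plan}} is a sequence $(S_p)_{p\in\Z}$ of sets of items, one
for each lap $p$, such that
\begin{enumerate}[(P1)]
\item each item $v$ lies in one of any $\pat(v)$ consecutive sets, and
\item there are $y_p\in[0,1]$ with $y_{p+T}\leq y_p+B-c(S_p)$ for all $p$.
\end{enumerate}
In particular $B-c(S_p)\geq-1$.

\subsubsection{Words and Plans}
A set $S$ is \emph{regular of class $j$ with letters $(a,a')$} if it
consists of the tag of class $j$ and
\begin{itemize}
\item for even $j$, the two tokens $(j-1,a)$ and $(j,a')$;
\item for odd $j$, all tokens of links $j-1$ and $j$ except these two.
\end{itemize}
Adding up the costs gives
\begin{equation}\label{eq:gain}
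B-c(S)=3m(a-a')+
\begin{cases}
\Delta_{j/2}(a')&\text{if $j$ is even,}\\
m+\sum_{b\neq a}\Delta_{(j-1)/2}(b)&\text{if $j$ is odd.}
\end{cases}
\end{equation}
The term for odd $j$ lies in $[1,2m-1]$.

A safe word $(a_t)$ has the following \emph{intended plan}. The laps
$tT,\dots,tT+T-1$ receive the classes
\[
0,\ T-1,\ 1,\ T-2,\ \dots,\ R-1,\ R
\]
in this order, and their sets are regular with letters $(a_t,a_t)$. Linked
classes are at most two laps apart. Each token is used exactly once in the
group, so (P1) holds. For (P2), let $y_p$ be the canonical energy $y_i(t)$
in the lap of class $2i$, and $0$ in laps of odd class; then
use~\eqref{eq:energy} and~\eqref{eq:gain}.

\begin{proposition}\label{prop:plan}
If there is a periodic plan, then there is a periodic safe word. If a plan
agrees on all negative laps with the intended plan for $(a_t)$, then some
safe word agrees with $(a_t)$ at all negative positions.
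\end{proposition}
\begin{proof}
Consider any plan. Two tags cost more than $B+1$, so each lap holds at
most one. There are $T$ tags of patience $T$. Hence each lap holds exactly
one, which defines its class, and the classes repeat with period $T$.

Pair each lap of class $j$ with a nearest lap of class $j+1$, breaking
ties in a $T$-periodic way. Call this a \emph{$j$-pair}; its two laps are
$\delta\leq T/2$ apart. The \emph{quota} of a lap for link $i$ is $0$ if
its class is not $i$ or $i+1$. Otherwise it is $1$ for an even class and
$m-1$ for an odd class. We claim that each lap holds exactly its quota of
tokens of link $i$, and that each $i$-pair holds all $m$ of them. We argue
by downward induction on $i$.

Take a lap of class $j$ with quota $\rho$ for link $i$. Its tokens cost at
most $n_j+1$. It holds exactly its quota for each link above $i$, at most
$2m$ tokens in all. Its other tokens therefore cost at most
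\[
\rho M_i+2mM_i/K+8m^3+m+1\,.
\]
But $\rho+1$ tokens of link $i$ cost at least $(\rho+1)M_i-4m^3$, which is
more, since $M_i\geq K=100m^3$. So no lap exceeds its quota. If a token of
link $i$ were missing from both laps of an $i$-pair, it would be missing
from $2T-\delta-1\geq T+2$ consecutive laps, as $T\geq6$. This
contradicts~(P1). The two quotas add up to $m$, so the claim follows.

Thus every $S_p$ is regular. Label each $i$-pair with the letter of the
token of link $i$ held by its lap of even class. A lap of class $j$ then
has letters $(a,a')$, where $a$ labels its $(j-1)$-pair and $a'$ labels its
$j$-pair. By~\eqref{eq:gain} and $B-c(S_p)\geq-1$, we have $a'\leq a$.

The pairs join the laps into \emph{strands}, which are cycles or two-way
infinite paths. Each strand meets every class, and labels do not increase
along it. In a periodic plan, following a strand eventually leads to a
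translate of the starting lap by a multiple of the period. In a plan with
the intended past, the classes are in the intended order, so the strands
are the groups of $T$ laps, and these are cycles. In both cases, labels
are constant on each strand.

Fix a strand (in the second case, the one containing lap $0$), and let
$b_t$ be the label of its translate by $tT$. If $p$ is a lap of class $2i$
on the fixed strand, then (P2) and~\eqref{eq:gain} give
$y_{p+(t+1)T}\leq y_{p+tT}+\Delta_i(b_t)$ for all $t$. So $(b_t)$ is safe.
It is periodic in the first case, and $b_t=a_t$ for $t<0$ in the second.
\end{proof}

\subsubsection{From Plans to Flights}
The \emph{delay} of a visit at time $t$ in lap $p$ to a side target with
first coordinate $x$ is $t-pL-x$. Write $\arr_j(p)$ and $\dep_j(p)$ for
the delays of the first and last visits to $w_j$ in lap $p$. The deadline
of $w_j$ says that
\begin{equation}\label{eq:relay}
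\arr_j(p+1)\leq\dep_j(p)-1\,.
\end{equation}

Given a plan, the timekeeper shuttles between $e_2$ and $o$ at full speed,
reaching $e_2$ at the times $pL+\frac12$. The worker starts lap $p$ from
$o$ at time $pL+y_{p+T-1}$. It flies around the triangle through $v_1$ and
$v_2$ at full speed, with a detour between the adjacent points of the axis
for each item in $S_p$. It waits only at the relays, and leaves them with
delays
\[
\dep_0(p)=1+y_{p+T},\qquad \dep_j(p)=j+1+B+y_{p+j}\quad(1\leq j\leq T)\,.
\]
Its arrival delays are then
\begin{align*}
\arr_0(p)&=y_{p+T-1},\\
\arr_1(p)&=1+y_{p+T}+c(S_p)\leq1+B+y_p,\\
\arr_j(p)&=j+B+y_{p+j-1}\qquad(2\leq j\leq T)\,.
\end{align*}
So $\arr_j(p)\leq\dep_j(p)$, and~\eqref{eq:relay} holds. Since
$\dep_T(p)=E+y_{p+T}$, the worker is back at $o$ at time
$(p+1)L+y_{p+T}$, as required.

The target $o$ is visited by the timekeeper at times
$pL+\frac12\pm\frac L2$ and by the worker during $[pL,pL+1]$, so its gaps
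are at most $(L+1)/2$. The gaps of $e_1$ and $e_2$ are $L/2$ and $L$. The
worker's delay on the axis always lies in $[0,E+1]$. Hence the gaps of
$v_1$, $v_2$ and the anchors are at most $L+E+1$, and by (P1) those of an
item $v$ are at most $\pat(v)L+E+1$. These last bounds are strictly below
the deadlines.

We have obtained a two-sided solution. Applied to the intended plan, this
defines the intended solution, which is cyclic if the word is periodic.

\subsubsection{From Flights to Plans}
Now consider an arbitrary two-sided solution with two UAVs. Recall that
$E\leq\eta\leq u/100$.

\begin{proposition}\label{prop:separate}
The two UAVs never have the same $x$-coordinate. The left one (the
timekeeper) always has $x\leq0$, and the right one (the worker) always has
$x\geq-5u$.
\end{proposition}
\begin{proof}
Let $x^-(t)$ and $x^+(t)$ be the smaller and the larger of the two
coordinates. Both functions are $1$-Lipschitz. The deadline of $e_2$ gives
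$x^-\leq0$, and that of $v_1$ gives $x^+\geq24u-(L+\eta)/2\geq-5u$.

Suppose $x^-(0)=x^+(0)$. This value lies in $[-5u,0]$. The visits to $e_2$
just before and after time $0$ are each at least $L/2-5u$ away in time,
and at most $L$ apart. So the later one occurs in $[L/2-5u,L/2+5u]$, and
$x^-<0$ throughout $(5u,L-5u)$. Likewise, the next visit to $v_1$ occurs
in $[24u,L+\eta-24u]\subseteq[24u,34u]$, so $x^+>0$ throughout
$(10u,48u)$. Then nobody visits $o$ during $(10u,48u)$. This is longer
than $\RD(o)$, a contradiction.
\end{proof}

So only the timekeeper visits $e_1$ and $e_2$, and only the worker visits
the targets with $x>0$. If the timekeeper is at $o$ at time $\tau$, the
deadline of $e_2$ forces it to be at $e_2$ at both times $\tau\pm L/2$.
Its visits to $o$ are therefore at least $L$ apart. Since
$\RD(o)=(L+1)/2$, the worker must visit $o$ in every closed interval of
length $L+2$.

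Group the worker's consecutive visits to the same corner into
\emph{stays}. A \emph{leg} runs from the first visit of one stay to the
last visit of the next.

\begin{proposition}\label{prop:order}
Up to reversing time, the stays follow the cyclic order $o,v_1,v_2$. Each
leg lasts at most $2\eta$ longer than the corresponding side of the
triangle, and each stay lasts at most $2\eta$. Side targets are visited
only on legs from $o$ to $v_1$, and in the order of their $x$-coordinates.
\end{proposition}
\begin{proof}
The worker's gaps at each corner are at most $L+\eta\leq P+2\eta$. If
three consecutive stays were at corners $v,v',v$, the third corner $v''$
would have a gap of at least
\[
|v''v|+2|vv'|+|vv''|=P+|v''v|+|vv'|-|v'v''|\geq P+6u\,.
\]
So the order is cyclic. Each leg lies within a gap of the third corner,
and that gap also includes flights along the other two sides. This gives
the bounds on legs and stays.

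A side target has $8u\leq x\leq16u$ and lies on or below the axis. A path
from $v_1$ to $v_2$ through it has length at least $16u$. A path from
$v_2$ to $o$ through it has length at least $(\sqrt{305}+8)u>25.4u$. Both
are too long. On a leg from $o$ to $v_1$, the bound on the duration means
that $x$ never drops by more than $\eta$, which gives the last claim.
\end{proof}

Let $t_p^-$ and $t_p^+$ be the first and last visits of the $p$-th stay at
$o$. Lap $p$ begins with this stay.

\begin{proposition}\label{prop:clock}
After a shift of time, $t_p^-\leq pL+1$ and $t_p^+\geq pL$ for all $p$.
\end{proposition}
\begin{proof}
Between two stays at $o$, the worker is away for at least $P>\RD(o)$. So
the timekeeper visits $o$ at some times
\[
\tau_p\in[t_p^--\RD(o),\,t_p^-]\qquad\text{and}\qquad
\tau_p'\in[t_p^+,\,t_p^++\RD(o)]\,.
\]
These differ, by Proposition~\ref{prop:separate}. Hence
$L\leq\tau_p'-\tau_p\leq L+1+2\eta$.

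The timekeeper flies straight from $o$ to $e_2$, passing $e_1$ at time
$\tau_p+L/4$. It must be back at $e_1$ by $\tau_p+3L/4$, so it turns round
at once and flies straight there. But it is also at $e_2$ at time
$\tau_p'-L/2$, which falls during that flight. Thus $\tau_p'=\tau_p+L$.

Both $\tau_p'$ and $\tau_{p+1}$ lie in $[t_p^+,t_{p+1}^-]$, an interval of
length at most $L+2$. Moreover
$t_p^++L/2-3\eta\leq\tau_p'\leq t_p^++\RD(o)$. So the two times are less
than $L$ apart, and they coincide. We can therefore shift time so that
$\tau_p=pL+\frac12-\frac L2$ for all $p$. Then
$t_p^-\leq\tau_p+\RD(o)=pL+1$ and $t_p^+\geq\tau_p'-\RD(o)=pL$.
\end{proof}

\begin{proposition}\label{prop:getplan}
The sets $S_p$ of items visited in lap $p$ form a plan.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:order} and~\ref{prop:clock}, all delays lie in
$[-2\eta,2\eta+1]$. A side target missed in $k$ consecutive laps thus has
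a gap of at least $(k+1)L-4\eta-1>kL+\eta$. This proves (P1), and shows
that every lap visits all relays and anchors.

Define $y_{p+T-1}=\max(0,t_p^--pL)$. This lies in $[0,1]$, and
$t_p^-\leq pL+y_{p+T-1}\leq t_p^+$. The order of the visits and
Lemma~\ref{lem:detour} give
\begin{align*}
y_{p+T-1}&\leq\arr_0(p), &\dep_0(p)+c(S_p)&\leq\arr_1(p),\\
\dep_T(p)&\leq E+y_{p+T}, &\dep_j(p)&\leq\arr_{j+1}(p)\quad(1\leq j<T)\,.
\end{align*}
Using the last inequality alternately with~\eqref{eq:relay}, we get
\[
\arr_1(p)\leq\dep_T(p-T)-T\leq y_p+E-T\,.
\]
Consequently
\[
y_{p+T}\leq\arr_0(p+1)\leq\dep_0(p)-1\leq\arr_1(p)-c(S_p)-1
\leq y_p+B-c(S_p)\,,
\]
which is (P2).
\end{proof}

A cyclic solution remains cyclic when time is reversed, and it yields a
periodic plan. A solution with the intended past needs no reversal or
shift, and it yields a plan with the intended past. In both cases
Proposition~\ref{prop:plan} applies. This completes the proof of
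Proposition~\ref{prop:iff}.

\section{Undecidability}

It remains to make admissible weight systems compute. We start with a
finite control, add reading heads, and then simulate counters.

\subsection{Finite Control}

A \emph{control graph} is a directed graph on $\Sigma$ in which each
letter has a \emph{phase} in $\Z_3$ and each edge raises the phase by one.
Any finite directed graph becomes a control graph on taking its product
with a directed $3$-cycle. We do this tacitly.

\begin{lemma}\label{lem:control}
For every control graph there are rational weights under which a word is
safe iff it or its reversal is a path in the graph.
\end{lemma}
\begin{proof}
For each phase, take a weight that is $1$ on the letters of that phase and
$-\frac12$ on the others. A word is safe for these iff any three
consecutive letters have different phases, that is, iff the phases always
increase or always decrease. For each non-edge $(a,b)$ in which the phase
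of $b$ follows that of $a$, add a weight that is $-1$ on $a$ and $b$, and
$1$ on the other letters. A word with increasing phases is safe for this
weight iff it avoids the factor $ab$.
\end{proof}

\subsection{Reading Heads}

Let $\alpha=(3-\sqrt5)/2$. The \emph{Fibonacci word}
$\mathbf f=f_0f_1\cdots=0100101001\cdots$ is given by
$f_n=\lfloor(n+2)\alpha\rfloor-\lfloor(n+1)\alpha\rfloor$. It is also the
limit of the words $s_1=0$, $s_2=01$, $s_{n+1}=s_ns_{n-1}$,
see~\cite[Chap.~2]{Lothaire}. Let $F_n=|s_n|$, and let $\xi_n\in(0,1)$ be
the fractional part of $(n+1)\alpha$, so that $\xi_{n+1}=\xi_n+\alpha-f_n$.
We use the following classical fact (cf.~\cite{KMP}).

\begin{lemma}\label{lem:fib}
For $n\geq1$, the word $\mathbf f$ and its suffix starting at position
$F_n$ first differ at their $(F_{n+1}-1)$-th letter.
\end{lemma}
\begin{proof}
By induction, $s_{n+1}s_n$ is obtained from $s_ns_{n+1}$ by exchanging the
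last two letters, which are distinct. Both $s_{n+1}$ and $s_{n+1}s_n$ are
prefixes of $\mathbf f$. So the suffix at position $F_n$ begins with
$s_{n+1}$ with its last two letters exchanged.
\end{proof}

A \emph{\textbf{head}} is a pair of weights $(\Delta^+,\Delta^-)$. Each
letter gives each head one of the commands below. Here
$\lambda=\phi^{-2\kappa}$ and $\mu=\phi^{-2\kappa-1}$, where
$\phi=(1+\sqrt5)/2$ and $\kappa$ is a large integer.
\[
\begin{array}{l|cc}
\text{command}&\Delta^+&\Delta^-\\\hline
\text{idle}&0&0\\
\text{read }b\in\{0,1\}\ &\ \lambda(\alpha-b)\ &\ -\mu(\alpha-b)\ \\
\text{clear}&1&1\\
\text{place }n&\lambda\xi_n-1&\ \mu(1-\xi_n)-1
\end{array}
\]
In our control graphs, `clear' and `place $n$' always occur together, in
this order, on consecutive letters. We then say that the head is \emph{set
to $n$}. The head is \emph{truthful} if, after being set to $n$ and until
it is next set, the bits it reads are $f_n,f_{n+1},\dots$

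\begin{proposition}\label{prop:heads}
Consider a path in such a control graph.
\begin{enumerate}[(i)]
\item If the path is safe, then every head is truthful.
\item If a head is truthful, and each of its reads comes after a letter
that sets it, then the path is safe for its two weights.
\item If the path is safe and periodic, then every head that reads is also
set.
\end{enumerate}
For sufficiently large $\kappa$, computable from $m$ and $R$, the weights
are admissible.
\end{proposition}
\begin{proof}
(i) Take a factor that starts with `place $n$' and then reads
$b_1,\dots,b_k$. Its weights are $\lambda\xi-1$ and $\mu(1-\xi)-1$, where
$\xi=\xi_n+\sum_i(\alpha-b_i)$. Safety gives $0\leq\xi\leq1$. At the first
wrong bit we would have $\xi=\xi_{n+k}\pm1\notin[0,1]$.

(ii) Use the energies $(\lambda\xi_n,\mu(1-\xi_n))$ while the head is at
position $n$. Use $(1,1)$ just after a `clear' and before the head is
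first set. These satisfy~\eqref{eq:energy}.

(iii) Both weights of a period must be non-negative. If the head is never
set, this gives $\sum_i(\alpha-b_i)=0$ for the bits read in a period. As
$\alpha$ is irrational, there are none.

For admissibility, let $z'$ denote the conjugate of $z\in\Q(\sqrt5)$. If
$z=r-q\sqrt5$, then $q=(z'-z)/(2\sqrt5)$. We have
\[
\lambda'=\phi^{2\kappa},\quad\mu'=-\phi^{2\kappa+1},\quad
\alpha'=\alpha+\sqrt5>2,\quad\xi_n'=\xi_n+(n+1)\sqrt5>2\,.
\]
So each entry $z$ in the rows `read' and `place' has
$z'\geq\phi^{2\kappa}-1$, while $|z|\leq1$. Hence $q\geq100\eta$ once
$\kappa$ is large enough.
\end{proof}

\subsection{Counters}

Fix a deterministic two-counter machine $U$ for which it is undecidable
whether $U$ halts from the counter values $(N,0)$~\cite{Minsky}. We
simulate $U$ by a finite program with seven heads. The letters are the
program states together with the bits read in them, and the edges of the
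control graph follow the branching of the program.

An \emph{index} $n\geq1$ is stored in two heads: a \emph{current} head at
position $F_n$, and a \emph{spare} one. To \emph{advance} the index, set
the spare head to $0$ and let the two heads read in lockstep until their
bits differ. Then let the spare head read one more bit, and exchange the
roles of the heads. By Lemma~\ref{lem:fib}, the new current head is at
$F_{n+1}$. When several indices are advanced in lockstep, the program can
note which mismatches happen simultaneously. Again by
Lemma~\ref{lem:fib}, this tells it which indices were equal.

We keep three indices $n_0,n_1,n_2$, and the counters of $U$ are
$n_1-n_0$ and $n_2-n_0$. To increment the first counter, advance $n_1$. To
decrement it, advance $n_0$ and $n_2$. To test it for zero, advance all
three indices and compare $n_0$ with $n_1$. The second counter is
symmetric.

The program begins with a \emph{start sequence}, which can only be entered
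at its first letter. It sets the current heads to $F_1$, $F_{N+1}$ and
$F_1$, and the seventh head to $0$. The seventh head is set nowhere else,
and it reads one bit at every letter outside the start sequence. Only the
weights, and not the control graph, depend on $N$. By
Proposition~\ref{prop:heads}(i), a safe path that enters the start
sequence goes on to follow the computation of $U$ on $(N,0)$.

\begin{theorem}\label{thm:main}
For two UAVs and a fixed number of targets:
\begin{enumerate}[(i)]
\item the \textsc{planar cr-uav} Problem is undecidable, even for
instances that have a solution;
\item the \textsc{continuation} Problem is undecidable.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let the program return to the start sequence when $U$ halts. Take the
weights of Lemma~\ref{lem:control} and of the seven heads, and build $G$
as in Section~\ref{sec:flights}. The numbers $m$ and $R$, and hence the
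number of targets, do not depend on $N$.

If $U$ halts, repeating its truthful simulation gives a periodic safe
word. Conversely, take a periodic safe word. After a reversal if
necessary, it is a path. By Proposition~\ref{prop:heads}(iii), applied to
the seventh head, it passes through the start sequence. It does so
repeatedly, so $U$ halts. By Proposition~\ref{prop:iff}(i), $G$ has a
cyclic solution iff $U$ halts.

If $U$ does not halt, its truthful simulation is a one-way infinite word
whose factors all have weights at least $-1$. A limit of its shifts is a
safe word. So $G$ has a solution in either case.

(ii) This time, give the halting state no successor. Add a loop of idle
letters, from which the program may exit through a chain of four more idle
letters into the start sequence. Build $G$ as before. Consider the
left-infinite path that stays in the loop and then runs through the chain
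at positions $-1,0,1,2$. Its canonical energies are rational. They
determine the intended flights up to the end of lap $3T-1$, by which time
every target has been visited again since the start of lap $0$.

Move the origin of time to the start of lap $0$. The positions of both
UAVs are then rational; these are the starting points. For a target $v$,
let $t^-\leq0\leq t^+$ be its intended visits nearest to time $0$. Choose
a rational first deadline
\[
r(v)\in[t^+,\,t^-+\RD(v)]\,.
\]
This is possible, since $t^-$ is rational for $o$, $e_1$, $e_2$ and the
relays, and the interval has positive length for all other targets.

If $U$ runs forever, the path extends to a safe word, whose intended
solution meets the first deadlines. Conversely, any solution from the
given situation can be appended to the intended past, and the result is a
two-sided solution. By Proposition~\ref{prop:iff}(ii), some safe word has
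the prescribed letters at all negative positions. Its phases increase, so
it is a path. It has left the loop, so it follows the computation of $U$
forever. The answer is therefore positive iff $U$ does not halt.
\end{proof}

The theorem also applies to the optimisation problem
of~\cite{Alamdari,Afshani20}, in which one minimises the largest weighted
gap between visits. Give target $v$ the weight $1/\RD(v)$. For the
instances in part~(i) the optimum is exactly $1$, because the timekeeper
leaves $e_2$ unvisited for time $L$ in every two-sided solution.

\begin{corollary}
For two robots in the plane, with rational sites and weights, the optimal
weighted latency need not be attained by any cyclic schedule. It is
undecidable whether it is so attained.
\end{corollary}

\subsection{Discretised Distances}

With rational weights we cannot build heads, but we can build counters of
exponential size.

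\begin{theorem}\label{thm:discrete}
The discretised problem is $\mathrm{PSPACE}$-complete for two UAVs and a
fixed number of targets.
\end{theorem}
\begin{proof}
Store the tape of a polynomial-space Turing machine in counters, as
in~\cite{FMR}. This gives a fixed deterministic counter machine that
decides a $\mathrm{PSPACE}$-complete set of integers $N$, with counter
values and running time bounded by some $Q=2^{\mathrm{poly}(\log N)}$. Its
control graph begins with a start sequence that sets all counters. It
returns there on acceptance, and the rejecting state has no successor.

Give each counter two weights, with the following values.
\begin{itemize}
\item Setting it to $n$ takes two letters, $(1,1)$ and $(n/Q-1,-n/Q)$.
\item An increment is $(1/Q,-1/Q)$, and a decrement is $(-1/Q,1/Q)$.
\item A claim that it is non-zero is a decrement followed by an increment.
\item A claim that it is zero is $(0,-1)$ followed by $(0,1)$.
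\end{itemize}
If the counter has value $n$ between two operations, then the factor since
it was set has weights $(n/Q-1,-n/Q)$. So a safe word makes no false
claim. True claims are safe, as witnessed by the energies $(n/Q,1-n/Q)$.

Add one more weight, equal to $1$ on the first letter of the start
sequence and to $-1/Q'$ elsewhere, where $Q'=O(Q)$ bounds the number of
letters in a computation. It forces the start sequence to recur. Hence
there is a periodic safe word iff $N$ is accepted.

Now build $G$. As $m$ and $R$ are constants and all costs are rational,
this takes polynomial time and produces a fixed number of targets. By
Lemma~\ref{lem:detour}, each flight between consecutive targets in an
intended solution has rational length. Scale $G$ so that these lengths,
the coordinates and the deadlines are integers, and round all distances
up. Intended solutions survive the rounding; a UAV that is in flight at
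time $0$ simply starts at its destination and waits. Conversely, if the
discretised instance has a solution, then it has a cyclic one. This is
also a cyclic solution for the true distances, so
Proposition~\ref{prop:iff}(i) applies. Membership in $\mathrm{PSPACE}$ is
shown in~\cite{HO}.
\end{proof}

\section{Conclusion}

In the Euclidean plane, cyclic routing is $\mathrm{PSPACE}$-complete for
one UAV and undecidable for two. In particular, searching for cyclic
routes up to a computable length, as one does with a mixed-integer
program, cannot be a complete method for two UAVs. Rounding the distances
restores decidability, but the problem is then $\mathrm{PSPACE}$-complete
even with a bounded number of targets. Some questions remain.

\begin{enumerate}
\item With exact distances, is it decidable whether there is any solution
at all, cyclic or not, when the starting situation is free? Our
construction does not answer this, because two heads that start at the
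same position agree forever. A negative answer would probably need an
analogue of Hooper's immortality theorem~\cite{Hooper} for safe words.

\item We have not tried to keep the number of targets small. How few
suffice for Theorems~\ref{thm:main} and~\ref{thm:discrete}? Is the problem
with one UAV and a fixed number of targets in $\mathrm{P}$?

\item Our instances are very sensitive to small changes in the deadlines.
Pinwheel scheduling has a polynomial-time approximation scheme~\cite{KM}.
Does planar cyclic routing have one for a fixed number of UAVs?
\end{enumerate}

\end{document}
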